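\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hdg}{\mathrm{hdg}}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Mark}{Mark}
\DeclareMathOperator{\rank}{rank}

\title{Counting Lagrangian fibrations on hyperk\"ahler manifolds}
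\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the number of rational Lagrangian fibrations, up to birational automorphisms, on any projective hyperk\"ahler manifold of known deformation type and Picard number at least \(3\).
As a consequence, in Picard number at least \(4\) each positive value of this number is attained by only finitely many N\'eron--Severi lattices, in all dimensions together.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Lagrangian fibration} on a projective hyperk\"ahler manifold \(X\) of dimension \(2n \geq 4\) is a surjective morphism \(X \to \IP^n\) with connected fibers.
A \emph{rational Lagrangian fibration} is the composition of a birational map \(X \dashrightarrow X'\) to a hyperk\"ahler manifold with a Lagrangian fibration on \(X'\).
We identify two such maps if they differ by an automorphism of \(\IP^n\), and we write \(\cL_X\) for the resulting set.
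Suppose that \(X\) is \emph{of known type}, that is, of type \(\mathrm{K3}^{[n]}\), \(\mathrm{Kum}_n\), \(\mathrm{OG6}\) or \(\mathrm{OG10}\).
It follows from Markman's results on the movable cone~\cite{Markman:survey} that the group \(\Bir(X)\) has finitely many orbits on \(\cL_X\).
We are interested in the exact value of
\[
    N(X) := |\cL_X/{\Bir(X)}|.
\]

The pullback of a hyperplane under a fibration \(\pi \in \cL_X\) is a positive multiple of a primitive isotropic class \(e\) in the N\'eron--Severi lattice \(S\) of \(X\).
We attach to \(\pi\) the positive integer \(t\) with \(e \cdot S = t\IZ\), called its \emph{index}, and the negative definite lattice
\[
    W := e^\perp/\IZ e,
\]
called its \emph{frame}.
Both are constant along the orbits of \(\Bir(X)\), but they do not separate them.

The corresponding problem for surfaces has received much attention.
Oguiso~\cite{Oguiso} counted the jacobian fibrations on certain Kummer surfaces, and Nishiyama~\cite{Nishiyama} showed how to list the frames on a given K3 surface.
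Festi and Veniani~\cite{Festi.Veniani} expressed the number of jacobian fibrations on an arbitrary K3 surface as a sum of numbers of double cosets, one for each frame, in analogy with the count of Fourier--Mukai partners by Hosono, Lian, Oguiso and Yau~\cite{HLOY}.
Meinsma and Shinder~\cite{Meinsma.Shinder} studied fibrations without a section, with special attention to Picard number~\(2\), and Brandhorst and Gonz\'alez-Alonso~\cite{Brandhorst.Gonzalez} treated Enriques surfaces.

In higher dimension, Lagrangian fibrations have mostly been classified up to deformation.
Kamenova and Verbitsky~\cite{Kamenova.Verbitsky} proved a general finiteness theorem, while Markman~\cite{Markman:Lagrangian} and Wieneck~\cite{Wieneck} described the monodromy invariants in types \(\mathrm{K3}^{[n]}\) and \(\mathrm{Kum}_n\).
On a manifold of Picard number~\(2\) there are at most two rational fibrations, and such manifolds have been examined in detail, for instance by Qin and Sawon~\cite{Qin.Sawon}.
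To our knowledge, no general formula for \(N(X)\) has been given in larger Picard number.

Theorem~\ref{thm:main} provides one for every \(X\) of known type and Picard number \(\rho \geq 3\).
It has the shape
\[
    N(X) = \frac{1}{c} \sum_{x} \sum_{W} |H_x \backslash {\Mark_x(W)} / {\OO(W)}|,
\]
where \(x\) runs over isotropic elements of the discriminant group of \(S\), the lattice \(W\) runs over a genus determined by \(x\), and \(c\) is a power of~\(2\).
The terms with \(x = 0\) are the analogue of the double cosets in~\cite{Festi.Veniani}.
The proof given there relies on a splitting \(S \cong \bU \oplus W\), which makes \(S\) unique in its genus and lifts all isometries of its discriminant group.
In our situation both properties can fail.
We therefore count isotropic vectors in all lattices of a genus at once, and then show that they are evenly distributed among these lattices.

The formula has the following consequences.
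\begin{itemize}
    \item For each \(N\), only finitely many lattices of rank at least \(4\) are N\'eron--Severi lattices of manifolds of known type with \(1 \leq N(X) \leq N\). No bound on the dimension is needed, and the statement is false in rank~\(3\) (Corollary~\ref{cor:finite}).
    \item If \(N(X) = 1\), then \(\rho \leq 12\), and this bound is attained in every dimension (Corollary~\ref{cor:unique}).
    \item There are closed expressions for \(N(X)\), valid in all dimensions, for Hilbert schemes of general elliptic K3 surfaces (Theorem~\ref{thm:Hilbert}) and for generalized Kummer varieties of products of two non-isogenous elliptic curves (Theorem~\ref{thm:Kummer}). For squares of elliptic curves, class numbers appear (Theorem~\ref{thm:square}).
\end{itemize}
We stress that we count rational fibrations. Which of them are morphisms on a prescribed birational model is a different question, which we do not address.

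\subsection*{Contents of the paper}
In Section~\ref{sec:main} we prove the formula and its corollaries, and explain how to evaluate it.
Section~\ref{sec:examples} is devoted to examples.

\section{Main theorem} \label{sec:main}

In this section \(X\) is a projective hyperk\"ahler manifold of known type.
We write \(\Lambda\) for \(H^2(X,\IZ)\) with the Beauville--Bogomolov form, \(S\) for the N\'eron--Severi lattice and \(T = S^\perp\) for the transcendental lattice.
We assume that \(\rho = \rank(S) \geq 3\) and that \(S\) contains a nonzero isotropic vector.
The last condition is automatic if \(\rho \geq 5\), and without it \(\cL_X\) is empty.

\subsection{Lattices} \label{sec:lattices}

Unless otherwise stated, lattices are even and nondegenerate.
We denote by \(\bU\) the hyperbolic plane, by \(\bA_n, \bE_n\) the negative definite root lattices, by \([k]\) the lattice generated by a vector of square \(k\), and by \(L(m)\) the lattice \(L\) with its form multiplied by~\(m\).

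The discriminant group \(L^\sharp = L^\vee/L\) carries a quadratic form with values in \(\IQ/2\IZ\), and \(g \in \OO(L)\) induces an isometry \(g^\sharp\) of \(L^\sharp\).
We use freely Nikulin's description of overlattices and of primitive embeddings in unimodular lattices \cite[\S\S1.4--1.6]{Nikulin}.
Moreover, the genus of \(L\) is determined by its signature and by \(L^\sharp\), and \(\OO(L \otimes \IZ_p)\) surjects onto the orthogonal group of the \(p\)-part of \(L^\sharp\) \cite[Cor.~1.9.4, Thm.~1.9.5]{Nikulin}.

In type \(\mathrm{Kum}_n\) the monodromy group involves determinants, so we need to keep track of orientations.
For a finite quadratic form \(D\) and an isometry \(g \in \OO(L)\) we set
\[
    G(D) := \OO(D) \times \{\pm 1\}, \qquad \hat g := (g^\sharp, \det g) \in G(L^\sharp).
\]
The image of \(\OO(L)\) in \(G(L^\sharp)\) is denoted \(\widehat{\OO}(L)\).

\begin{definition}
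A \emph{\(D\)-marking} of \(L\) is a pair \(\mu = (\phi,o)\) consisting of an isometry \(\phi \colon L^\sharp \to D\) and a generator \(o\) of the top exterior power of \(L\).
Two \(D\)-marked lattices are \emph{isomorphic} if there is an isometry between them respecting \(\phi\) and \(o\).
They are \emph{locally isomorphic} if they have the same signature and for each prime \(p\) there is an isometry over \(\IZ_p\) respecting \(o\) and the \(p\)-part of \(\phi\).
\end{definition}

The rule \((h,\varepsilon)(\phi,o) = (h \circ \phi, \varepsilon o)\) defines a simply transitive action of \(G(D)\) on the \(D\)-markings of \(L\), provided that there are any. It commutes with the action of \(\OO(L)\).

If \(x \in D\) is isotropic, then \(D_x := x^\perp/\langle x \rangle\) is again a finite quadratic form.

We write \(\varphi\) for Euler's function and \(\omega(m)\) for the number of prime divisors of~\(m\).

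\subsection{Preliminary results} \label{sec:preliminary}

We need three facts from hyperk\"ahler geometry.

\begin{enumerate}
    \item[(F1)] The map \(\pi \mapsto e\) is a bijection from \(\cL_X\) to the set of primitive isotropic classes in the closure of the movable cone. See \cite{Matsushita} for the types \(\mathrm{K3}^{[n]}\) and \(\mathrm{Kum}_n\), \cite{Mongardi.Rapagnetta} for \(\mathrm{OG6}\) and \cite{Mongardi.Onorati} for \(\mathrm{OG10}\).
    \item[(F2)] The group \(\Mon_\hdg(X) \subset \OO(\Lambda)\) of monodromy operators which are Hodge isometries is the semidirect product of the image of \(\Bir(X)\) and the normal subgroup \(R\) generated by the reflections in prime exceptional divisors. The interior of the movable cone is the chamber of the reflection group \(R\) in the positive cone on which these divisors are positive \cite[\S6]{Markman:survey}.
    \item[(F3)] An isometry \(g\) of \(\Lambda\) is a monodromy operator if and only if it preserves the orientation of positive definite \(3\)-spaces and \(\hat g\) lies in the following subgroup \(M \subset G(\Lambda^\sharp)\):
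    \[
        M = \begin{cases}
        \{\pm \id\} \times \{\pm 1\} & \text{in type \(\mathrm{K3}^{[n]}\) \cite[\S9]{Markman:survey}}, \\
        \{(\id,1),(-\id,-1)\} & \text{in type \(\mathrm{Kum}_n\) \cite{Markman:Kummer,Mongardi}}, \\
        G(\Lambda^\sharp) & \text{in types \(\mathrm{OG6}\) and \(\mathrm{OG10}\) \cite{Mongardi.Rapagnetta,Onorati}}.
        \end{cases}
    \]
\end{enumerate}
In the last two types \(\OO(\Lambda^\sharp)\) has order~\(2\), so \(|M| \leq 4\) in all cases.

From now on we put \(D := S^\sharp\), and we regard \(S\) as a \(D\)-marked lattice by means of the identity and of a fixed orientation.
Let \(\OO_\hdg(T)\) be the group of Hodge isometries of \(T\).
Let \(K := \Lambda/(S \oplus T) \subset D \oplus T^\sharp\), so that \(\Lambda^\sharp = K^\perp/K\).

\begin{definition} \label{def:H}
We denote by \(H \subset G(D)\) the group of pairs \((h,\varepsilon)\) for which there exists \(\eta \in \OO_\hdg(T)\) such that \(h \oplus \eta^\sharp\) preserves \(K\) and the induced isometry \(h'\) of \(\Lambda^\sharp\) satisfies \((h', \varepsilon \det \eta) \in M\).
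\end{definition}

\begin{lemma} \label{lem:H}
The order of \(H\) is at most \(264\).
\end{lemma}
\begin{proof}
The triples \((h,\varepsilon,\eta)\) as in Definition~\ref{def:H} form a group which maps to \(M \times \OO_\hdg(T)\).
Suppose that \((h,\varepsilon,\eta)\) lies in the kernel, so that \(\eta = \id\) and \(\varepsilon = 1\).
As \(S\) is primitive in \(\Lambda\), each \(a \in D\) is the first component of some \((a,b) \in K^\perp\).
Then \((h(a) - a, 0) \in K\), and using primitivity again we find \(h(a) = a\).
Thus the map is injective.
The group \(\OO_\hdg(T)\) is cyclic of some order \(m\) with \(\varphi(m) \mid \rank(T)\), as for K3 surfaces \cite[Ch.~3, \S3]{Huybrechts:lectures}.
Since \(\rank(T) \leq 21\), we have \(m \leq 66\).
\end{proof}

\begin{proposition} \label{prop:Torelli}
Let \(\Gamma := \{ g \in \OO(S) \mid \hat g \in H \}\).
The map \(\pi \mapsto e\) induces a bijection from \(\cL_X/{\Bir(X)}\) to the set of \(\Gamma\)-orbits of primitive isotropic vectors of \(S\).
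\end{proposition}
\begin{proof}
A Hodge isometry of \(\Lambda\) is a pair \((g,\eta) \in \OO(S) \times \OO_\hdg(T)\) preserving \(K\).
Since \(\eta\) multiplies the symplectic form by a scalar, the pair preserves the orientation of positive \(3\)-spaces exactly when \(g\) preserves the positive cone.
By (F3), the image of \(\Mon_\hdg(X)\) in \(\OO(S)\) is the subgroup \(\Gamma^+ \subset \Gamma\) preserving the positive cone.
The image of \(-\id_\Lambda\) in \(G(\Lambda^\sharp)\) belongs to \(M\) in all four types (note that \(\rank(\Lambda) = 7\) in type \(\mathrm{Kum}_n\)).
Hence \(\Gamma = \Gamma^+ \times \{\pm\id\}\), and it suffices to consider the \(\Gamma^+\)-orbits of primitive isotropic vectors \(e\) in the closure of the positive cone.

By (F1) and (F2) it remains to see that the orbit \(Re\) meets the closed movable cone exactly once.
For an ample class \(a\), the products of \(a\) with the elements of \(Re\) are positive integers.
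An element attaining the minimum is nonnegative on all prime exceptional divisors, for otherwise a reflection would lower the product. So it lies in the closed movable cone.
If \(y\) lies in a closed chamber of a reflection group and \(b\) lies in its interior, then \(b \cdot r(y) \geq b \cdot y\) for every element \(r\) of the group.
Therefore two elements of \(Re\) in the closed movable cone have the same product with all \(b\) in an open set, and they coincide.
\end{proof}

We now classify isotropic vectors in all \(D\)-marked lattices simultaneously.
The invariants we use go back to the study of boundary components by Scattone~\cite{Scattone}. Isotropic elements of \(D\) play a similar role in the work of Ma~\cite{Ma} and of Meinsma and Shinder~\cite{Meinsma.Shinder}.

\begin{definition}
A \emph{frame datum} is a triple \((x,W,\mu)\), where \(x \in D\) is isotropic, \(W\) is a negative definite lattice of rank \(\rho - 2\), and \(\mu\) is a \(D_x\)-marking of \(W\).
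Two frame data are isomorphic if they have the same \(x\) and isomorphic marked lattices.
\end{definition}

An element \((h,\varepsilon) \in G(D)\) acts on frame data by sending \(x\) to \(h(x)\), composing the marking with the induced isometry \(D_x \to D_{h(x)}\) and multiplying the orientation by~\(\varepsilon\).

Let \((L,\phi,o)\) be a \(D\)-marked lattice of signature \((1,\rho-1)\), and let \(e \in L\) be primitive and isotropic, with \(e \cdot L = t\IZ\).
Then \(x := \phi(e/t)\) is isotropic of order~\(t\).
The dual of \(W := e^\perp/\IZ e\) is \((L^\vee \cap e^\perp)/\IZ (e/t)\), so \(\phi\) induces a map \(W^\sharp \to D_x\).
We orient \(W\) by a basis \(w_1,\ldots,w_{\rho-2}\) such that
\[
    e \wedge w_1 \wedge \cdots \wedge w_{\rho-2} \wedge f = o \qquad \text{for \(f \in L\) with \(e \cdot f = t\)}.
\]

\begin{proposition} \label{prop:bijection}
This construction yields a frame datum, and it defines a \(G(D)\)-equivariant bijection between the isomorphism classes of quadruples \((L,\phi,o,e)\) and the isomorphism classes of frame data.
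\end{proposition}
\begin{proof}
As in the Kneser--Nishiyama method~\cite{Nishiyama}, we glue with an auxiliary lattice.
Put \(P := S(-1)\) and identify the group \(P^\sharp\) with \(D\).
For an isotropic \(x \in D\) of order \(t\), choose a lift \(\tilde x \in P^\vee\) and let \(P_x := P + \IZ \tilde x\).
This is an even overlattice of \(P\) of index \(t\), whose discriminant form is the opposite of \(D_x\).

Given \((L,\phi,o,e)\), the graph of \(\phi\) defines a unimodular overlattice \(\Omega \supset L \oplus P\), in which \(e\) is primitive.
Hence \(\Omega = \bU \oplus \Omega'\), where \(\bU\) has an isotropic basis \(e,e^*\) with \(e \cdot e^* = 1\), and \(\Omega'\) is identified with the unimodular lattice \(e^\perp/\IZ e\) formed inside \(\Omega\).
The lattice \(P\) projects injectively to \(\Omega'\), and its orthogonal complement there is \(W\).
A vector \(y \in P^\vee\) lies in the saturation of \(P\) in \(\Omega'\) if and only if \(se + y \in \Omega\) for some \(s \in \IQ\).
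This requires \(s \in \frac 1t \IZ\), so the saturation is \(P_x\).
Thus \(W\) and \(P_x\) are orthogonal complements of each other in \(\Omega'\), and they are glued along the map \(W^\sharp \to D_x\) defined above.
In particular this map is an isometry, and the pair \(P \subset \Omega'\) is determined by the frame datum.

The embedding of \(P\) in \(\IZ e \oplus \Omega' \subset \Omega\) has the form
\[
    j_\lambda(y) = y + (\lambda \cdot y)e
\]
for some \(\lambda \in P^\vee\).
Since \(e/t + j_\lambda(\tilde x) \in \Omega\), we have
\begin{equation} \label{eq:lambda}
    \lambda \cdot \tilde x \equiv -1/t \pmod{\IZ}.
\end{equation}
Two solutions \(\lambda,\lambda'\) of \eqref{eq:lambda} differ by an element of \(P_x^\vee\).
As \(P_x\) is primitive in the unimodular lattice \(\Omega'\), the difference \(\lambda' - \lambda\) is the orthogonal projection of some \(v \in \Omega'\).
The Eichler transvection
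\[
    \tau_v \colon \quad e \mapsto e, \qquad z \mapsto z + (v \cdot z)e \quad (z \in \Omega'), \qquad e^* \mapsto e^* - v - \tfrac12 v^2 e
\]
then satisfies \(\tau_v \circ j_\lambda = j_{\lambda'}\).
It restricts to an isometry \(j_\lambda(P)^\perp \to j_{\lambda'}(P)^\perp\) compatible with the gluing maps to \(D\).
This isometry fixes \(e\) and induces the identity on \(W\), so it also respects orientations.
This proves injectivity.

Conversely, given a frame datum, glue \(W\) and \(P_x\) to a unimodular lattice \(\Omega'\) and put \(\Omega := \bU \oplus \Omega'\).
Since \(x\) has order \(t\), the congruence \eqref{eq:lambda} has a solution \(\lambda\).
If \(y \in P \otimes \IQ\) and \(j_\lambda(y) \in \Omega\), then \(y \in P_x\) and \(\lambda \cdot y \in \IZ\), which forces \(y \in P\).
So \(j_\lambda\) is primitive, and \(L := j_\lambda(P)^\perp\) is a lattice of signature \((1,\rho-1)\) containing \(e\), with a gluing isometry \(\phi \colon L^\sharp \to D\).
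By the second paragraph, \(e \cdot L\) is generated by \([P_x : P] = t\), and \eqref{eq:lambda} gives \(\phi(e/t) = x\).
With the appropriate orientation of \(L\) we recover the given frame datum.
Equivariance is clear from the definitions.
\end{proof}

We denote by \(L(x,W,\mu)\) the \(D\)-marked lattice corresponding to a frame datum.

\begin{definition} \label{def:admissible}
Let \(\cG\) be the set of isomorphism classes of \(D\)-marked lattices which are locally isomorphic to \(S\).
A frame datum is \emph{admissible} if \(L(x,W,\mu) \in \cG\).
The set of isomorphism classes of admissible frame data is denoted \(\cF\).
\end{definition}

We say that \(S\) has \emph{content one} if the integers \(v^2/2\), for \(v \in S\), have no common prime divisor.

\begin{lemma} \label{lem:admissible}
\begin{enumerate}
    \item[(a)] If \((x,W,\mu)\) is admissible and \((W',\mu')\) is locally isomorphic to \((W,\mu)\), then \((x,W',\mu')\) is admissible. Every lattice \(W'\) in the genus of \(W\) has such a marking \(\mu'\).
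    \item[(b)] If \(S\) has content one, then every \(D\)-marked lattice of signature \((1,\rho-1)\) belongs to \(\cG\). In particular, all frame data are admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Use the same \(\lambda\) for both frame data.
A marked isometry \(W \otimes \IZ_p \to W' \otimes \IZ_p\) extends by the identity on \(P\) and \(\bU\) to the corresponding lattices \(\Omega \otimes \IZ_p\), and the extension restricts to a marked isometry of the complements of \(j_\lambda(P)\).
For the second claim, orient \(W'\) arbitrarily and choose isometries \(W \otimes \IZ_p \to W' \otimes \IZ_p\).
Every nonzero \(\IZ_p\)-lattice admits a reflection \cite[\S91]{OMeara}, so we can make them respect orientations. We then use them to transport the marking.

(b) By the results of Nikulin recalled in Section~\ref{sec:lattices}, for each \(p\) there is an isometry onto \(S \otimes \IZ_p\) compatible with the maps to \(D\).
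If it reverses the orientation, we compose it with the reflection in a vector \(v\) with \(p \nmid v^2/2\), which acts trivially on the discriminant group.
\end{proof}

The set \(\cG\) is governed by spinor norms, as in the theory of Miranda and Morrison~\cite{Miranda.Morrison}.
Let \(V := S \otimes \IQ\), let \(\IA\) be the ring of finite adeles of \(\IQ\), and let \(C \subset \SO(V \otimes \IA)\) be the compact open subgroup of elements which preserve \(S \otimes \widehat\IZ\) and act trivially on \(D\).
Write \(\theta\) for the spinor norm and set
\[
    E := \IA^\times / \IQ^\times (\IA^\times)^2 \theta(C).
\]
Since \(\IA^\times = \IQ^\times \widehat\IZ^\times\), this group is a quotient of \(\widehat\IZ^\times\).

For \(L,L' \in \cG\), choose marked isometries \(g_p \colon L \otimes \IZ_p \to L' \otimes \IZ_p\).
By the Hasse--Minkowski theorem there is an isometry \(a \colon L \otimes \IQ \to L' \otimes \IQ\), which we can take to respect orientations.
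The class
\[
    \delta(L,L') := \big(\theta(a^{-1} g_p)\big)_p \in E
\]
does not depend on these choices, and \(\delta(L,L'') = \delta(L,L')\,\delta(L',L'')\).

\begin{lemma} \label{lem:torsor}
There is a simply transitive action of \(E\) on \(\cG\) such that \(\delta(L,uL) = u\) for all \(L \in \cG\) and \(u \in E\).
\end{lemma}
\begin{proof}
Sending \(g \in \SO(V \otimes \IA)\) to the lattice \(V \cap g(S \otimes \widehat\IZ)\), with the transported marking, identifies \(\cG\) with \(\SO(V) \backslash {\SO(V \otimes \IA)}/C\).
As \(V\) is isotropic, \(\theta\) is surjective both over \(\IQ\) and over \(\IA\).
As \(V\) is indefinite of dimension at least~\(3\), the kernel of \(\theta\) on \(\SO(V)\) is dense in the kernel of \(\theta\) on \(\SO(V \otimes \IA)\), by the strong approximation theorem \cite[104:4]{OMeara}.
Hence \(\theta\) maps the above set of double cosets bijectively onto \(E\).
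In other words, \(\delta(S,\cdot) \colon \cG \to E\) is a bijection, and the claim follows.
\end{proof}

For \(u \in \widehat\IZ^\times\), the elements \(x\) and \(ux\) generate the same subgroup of \(D\), so \(D_{ux} = D_x\).
Therefore \(\widehat\IZ^\times\) acts on frame data by
\[
    u(x,W,\mu) := (ux,W,\mu),
\]
and this action commutes with that of \(G(D)\).
The next proposition is the source of the equidistribution mentioned in the introduction.

\begin{proposition} \label{prop:scaling}
The set \(\cF\) is stable under \(\widehat\IZ^\times\), and the map \(\cF \to \cG\) sending \((x,W,\mu)\) to \(L(x,W,\mu)\) is \(\widehat\IZ^\times\)-equivariant.
If \((x,W,\mu)\) is admissible and \(x\) has order \(t\), then \(E\) is a quotient of \((\IZ/t\IZ)^\times/\{\pm 1\}\).
\end{proposition}
\begin{proof}
We keep the notation of the proof of Proposition~\ref{prop:bijection}.
The lattices \(P_x\) and \(\Omega'\) do not change if \(x\) is replaced by \(ux\).
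If \(\lambda\) solves \eqref{eq:lambda} for \(x\) and \(k\) is a positive integer with \(ku \equiv 1 \pmod t\), then \(k\lambda\) solves it for \(ux\).
Hence
\[
    L := L(x,W,\mu) = j_\lambda(P)^\perp, \qquad L' := L(ux,W,\mu) = j_{k\lambda}(P)^\perp.
\]
For an invertible scalar \(s\), let \(a_s\) be the isometry with \(a_s(e) = se\) and \(a_s(e^*) = s^{-1}e^*\) which is the identity on \(\Omega'\).
It has spinor norm \(s\) and satisfies \(a_s \circ j_\lambda = j_{s\lambda}\).
In particular \(a_k\) maps \(L \otimes \IQ\) onto \(L' \otimes \IQ\).

Let \(u_p\) be the component of \(u\) at \(p\).
The vector \((k - u_p^{-1})\lambda\) lies in \(tP^\vee \otimes \IZ_p \subset P_x^\vee \otimes \IZ_p\), so it is the projection of some \(v \in \Omega' \otimes \IZ_p\).
Then \(g_p := \tau_v \circ a_{1/u_p}\) is an isometry of \(\Omega \otimes \IZ_p\) with \(g_p \circ j_\lambda = j_{k\lambda}\).
It maps \(L \otimes \IZ_p\) onto \(L' \otimes \IZ_p\), compatibly with the maps to \(D\).
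Both \(a_k\) and \(g_p\) induce the identity on \(W\) and act by inverse scalars on \(e\) and on the quotient by \(e^\perp\), so they respect orientations.
Thus \(L'\) is locally isomorphic to \(L\).

The isometry \(a_k^{-1} g_p\) fixes \(j_\lambda(P)\) pointwise, so the spinor norm of its restriction to \(L \otimes \IQ_p\) can be computed on \(\Omega \otimes \IQ_p\).
Transvections have trivial spinor norm, so the result is \(ku_p\) modulo squares.
As \(k \in \IQ^\times\), we get \(\delta(L,L') = u\), which is the asserted equivariance.

Finally, an element \(u \equiv 1 \pmod t\) fixes \((x,W,\mu)\), so it is trivial in \(E\) by Lemma~\ref{lem:torsor}. The element \(-1\) is trivial in \(E\) because it is rational.
\end{proof}

\subsection{Statement and corollaries} \label{sec:statement}

The action of \(G(D)\) preserves the relation of local isomorphism.
We let \(H^+\) be the subgroup of \(H\) mapping \(\cG\) to itself, and we set
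\[
    c := |H^+ \backslash \cG|.
\]
Let \(I\) be the set of isotropic elements of \(D\), including \(0\).
For \(x \in I\), we denote by \(H_x\) its stabilizer in \(H^+\), and by \(\cW_x\) the genus, possibly empty, of negative definite lattices of rank \(\rho - 2\) with discriminant form \(D_x\).
For \(W \in \cW_x\), let \(\Mark_x(W)\) be the set of markings \(\mu\) such that \((x,W,\mu)\) is admissible.

\begin{theorem} \label{thm:main}
Let \(X\) be a projective hyperk\"ahler manifold of known type, with Picard number at least \(3\) and \(\cL_X \neq \emptyset\). Then
\begin{equation} \label{eq:main}
    N(X) = \frac 1c \sum_{x \in H^+ \backslash I} \ \sum_{W \in \cW_x} |H_x \backslash {\Mark_x(W)}/{\OO(W)}|.
\end{equation}
The terms with \(x\) of order \(t\) and a given \(W\) count the fibrations of index \(t\) and frame~\(W\).
The integer \(c\) is a power of \(2\), and it divides the order of \((\IZ/t\IZ)^\times/\{\pm 1\}\) whenever \(X\) has a fibration of index \(t\).

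If \(S\) has content one, then \(H^+ = H\) and
\[
    |H_x \backslash {\Mark_x(W)}/{\OO(W)}| = |H_x \backslash G(D_x) / \widehat\OO(W)|.
\]
\end{theorem}

In the last expression \(H_x\) acts through its image in \(G(D_x)\), and \(\widehat\OO(W)\) is viewed as a subgroup of \(G(D_x)\) by means of any marking of \(W\).
The proof is given in Section~\ref{sec:proof}.

\begin{remark} \label{rem:U}
If \(S\) contains \(\bU\), then \(S\) has content one and there is a fibration of index~\(1\). In this case \(c = 1\) and \(N(X)\) is a plain sum of numbers of double cosets.
\end{remark}

\begin{corollary} \label{cor:unique}
The frames of the fibrations on \(X\) form a union of genera.
If \(N(X) = 1\), then \(\rho \leq 12\).
For each \(n \geq 2\) there is a manifold of type \(\mathrm{K3}^{[n]}\) with \(N(X) = 1\) and \(\rho = 12\).
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:admissible}(a).
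It implies the second, because a definite genus of rank at least \(11\) contains more than one class by a theorem of Watson~\cite{Watson}.

The lattice \(\bU \oplus \bE_8 \oplus \bA_2\) embeds primitively in \(\bU^3 \oplus \bE_8^2\).
By the surjectivity of the period map and the projectivity criterion~\cite{Huybrechts:basic}, it is the N\'eron--Severi lattice of a projective manifold of type \(\mathrm{K3}^{[n]}\).
Here \(I = \{0\}\).
The members of \(\cW_0\) are the complements of \(\bE_6\) in a negative definite unimodular lattice of rank \(16\).
This lattice must be \(\bE_8^2\), so \(\cW_0\) consists of \(W = \bE_8 \oplus \bA_2\) alone.
The images of \(-\id_W\) and of the reflection in a root generate \(G(D)\), hence \(N(X) = 1\).
\end{proof}

\begin{corollary} \label{cor:finite}
Let \(N\) be a positive integer.
Up to isometry, only finitely many lattices of rank at least \(4\) occur as the N\'eron--Severi lattice of a projective hyperk\"ahler manifold \(X\) of known type, of any dimension, with \(1 \leq N(X) \leq N\).
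\end{corollary}
\begin{proof}
Let \((x,W,\mu)\) be the frame datum of a fibration on \(X\), and let \(t\) be its index.
We have \(\rho \leq 22\) and \(|{\det S}| = t^2 |{\det W}|\), so it suffices to bound \(t\) and \(|{\det W}|\) in terms of \(N\).

Let \(\nu\) be the number of classes of marked lattices locally isomorphic to \((W,\mu)\).
By Lemma~\ref{lem:admissible}(a) and Proposition~\ref{prop:scaling} we have \(|\cF| \geq \varphi(t)\nu\).
The double sum in \eqref{eq:main} equals \(|H^+ \backslash \cF|\).
Moreover \(c \leq |E| \leq 2^{\omega(t)+1}\), because \(E\) is a quotient of \((\IZ/t\IZ)^\times\) killed by~\(2\).
Together with Lemma~\ref{lem:H}, this gives
\[
    \frac{\varphi(t)}{2^{\omega(t)+1}} \, \nu \leq 264\, N.
\]
The fraction tends to infinity with \(t\), so both \(t\) and \(\nu\) are bounded.

Write \(W = W_0(m)\), where \(W_0\) is an integral, possibly odd, lattice whose Gram matrix has coprime entries.
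By Lemma~\ref{lem:admissible}(a), the genus of \(W_0\) contains at most \(\nu\) classes.
In each rank \(r \geq 2\), only finitely many definite lattices with coprime Gram entries have a genus of bounded size. This is due to Chowla~\cite{Chowla} for \(r = 2\); see Pfeuffer~\cite{Pfeuffer} for \(r \geq 3\).
As \(\rank(W_0) = \rho - 2 \geq 2\), we can regard \(W_0\) as fixed.

It remains to bound \(m\).
Let \(B\) be the image of \(\SO(W \otimes \widehat\IZ)\) in \(\OO(W^\sharp)\).
Composing \(\mu\) with the elements of \(B\) produces locally isomorphic marked lattices, whence \(\nu \geq |B|/|{\OO(W_0)}|\).
Since \(W^\sharp\) contains \(\frac 1m W/W\), for each prime power \(p^k \mid m\) the order of \(B\) is at least the order of the reduction of \(\SO(W_0 \otimes \IZ_p)\) modulo \(p^k\).
If \(p \nmid 2\det W_0\), the latter is at least \(p - 1\) by Hensel's lemma.
For fixed \(p\) it tends to infinity with \(k\), because \(\SO(W_0 \otimes \IZ_p)\) is infinite.
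So the prime powers dividing \(m\) are bounded, and so is \(m\).
\end{proof}

The corollary fails in rank \(3\), see Remark~\ref{rem:sharp}.

\subsection{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

For a primitive isotropic vector \(e \in S\), let \([e] \in \cF\) be its frame datum.
Let \(e'\) be another such vector and let \(\gamma \in G(D)\).
By Proposition~\ref{prop:bijection}, the equality \(\gamma[e] = [e']\) holds if and only if there is an isomorphism of marked lattices \(\gamma S \to S\) sending \(e\) to \(e'\).
Such an isomorphism is the same thing as an isometry \(g \in \OO(S)\) with \(\hat g = \gamma\) and \(g(e) = e'\).
An element of the form \(\hat g\) fixes the class of \(S\), so it lies in \(H^+\) as soon as it lies in \(H\).
Therefore \(e\) and \(e'\) are in the same \(\Gamma\)-orbit if and only if \([e]\) and \([e']\) are in the same \(H^+\)-orbit.

Consider the map
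\[
    q \colon H^+ \backslash \cF \longrightarrow H^+ \backslash \cG, \qquad (x,W,\mu) \longmapsto L(x,W,\mu).
\]
Again by Proposition~\ref{prop:bijection}, each orbit in the fiber of \(q\) over the class of \(S\) contains an element of the form \([e]\).
In view of Proposition~\ref{prop:Torelli}, this fiber is in bijection with \(\cL_X/{\Bir(X)}\).

Changing the markings of two lattices by the same element of \(H^+\) does not affect \(\delta\).
Hence the action of \(H^+\) on \(\cG\) commutes with that of \(E\), and it is given by a homomorphism \(H^+ \to E\).
So \(c\) is the order of a quotient of \(E\), and the claims about \(c\) follow from Proposition~\ref{prop:scaling}.

By the same proposition, \(\widehat\IZ^\times\) acts on the source and on the target of \(q\), and \(q\) is equivariant.
The action on the target is transitive by Lemma~\ref{lem:torsor}.
It follows that all \(c\) fibers of \(q\) have the same cardinality, that is,
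\[
    N(X) = \frac 1c \, |H^+ \backslash \cF|.
\]
Neither action changes the order of \(x\) or the lattice \(W\), so the same argument applies to the fibrations of given index and frame.
Sorting the elements of \(H^+ \backslash \cF\) first by the orbit of \(x\) and then by the class of \(W\), we obtain \eqref{eq:main}.

If \(S\) has content one, then Lemma~\ref{lem:admissible}(b) shows that \(H^+ = H\) and that \(\Mark_x(W)\) is the set of all \(D_x\)-markings of \(W\).
The choice of one of them identifies this set with \(G(D_x)\). \qed

\subsection{Guidelines} \label{sec:guidelines}

To evaluate \eqref{eq:main}, one can proceed as follows.
\begin{itemize}
    \item Determine \(H\) from Definition~\ref{def:H}. For example, if \(X\) is of type \(\mathrm{K3}^{[n]}\) or \(\mathrm{OG10}\) and \(T\) is unimodular, then \(H = \{\pm\id\} \times \{\pm 1\}\).
    \item List the isotropic elements \(x\) and the genera \(\cW_x\), for instance by the Kneser--Nishiyama method.
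    \item If \(S\) does not have content one, discard the frame data which are not admissible. The lattice \(L(x,W,\mu)\) is constructed explicitly in the proof of Proposition~\ref{prop:bijection}. By the proof of Lemma~\ref{lem:admissible}(b), only its orientation has to be tested, and only at the primes dividing \(v^2/2\) for all \(v \in S\). The same test determines \(H^+\).
    \item If some isotropic vector of \(S\) has index \(1\), \(2\), \(3\), \(4\) or \(6\), then \(c = 1\). In general \(c\) is the order of the cokernel of \(H^+ \to E\), and the necessary local spinor norms are computed in~\cite{Miranda.Morrison}.
\end{itemize}

\section{Examples} \label{sec:examples}

In all the examples below \(S\) contains \(\bU\), so Remark~\ref{rem:U} applies.

\subsection{Hilbert schemes of elliptic K3 surfaces}

We start with an elementary computation.

\begin{lemma} \label{lem:cyclic}
Let \(S = \bU \oplus [-2m]\).
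The group \(D\) contains \(\varphi(t)\) isotropic elements of order \(t\) if \(t^2 \mid m\), and none otherwise.
For such an element \(x\), the genus \(\cW_x\) consists of \(W = [-2m/t^2]\) alone, \(\OO(D_x)\) has order \(2^{\omega(m/t^2)}\), and \(\widehat\OO(W) = \{(\id,1),(-\id,-1)\}\).
\end{lemma}
\begin{proof}
The group \(D\) is cyclic of order \(2m\), with a generator of square \(-1/(2m)\).
Its elements of order \(t\) have square \(-2mj^2/t^2\) with \(j\) prime to \(t\), and this lies in \(2\IZ\) if and only if \(t^2 \mid m\).
In that case \(D_x\) is the discriminant form of \([-2k]\), with \(k = m/t^2\).
Its isometries are the classes \(a\) modulo \(2k\) with \(a^2 \equiv 1 \pmod{4k}\), and there are \(2^{\omega(k)}\) of them.
\end{proof}

\begin{theorem} \label{thm:Hilbert}
Let \(Y\) be a K3 surface with N\'eron--Severi lattice \(\bU\), and let \(n \geq 2\). Then
\[
    N(Y^{[n]}) = \sum_{t^2 \mid n-1} \left\lceil \frac{\varphi(t)}{2} \right\rceil \left\lceil 2^{\omega((n-1)/t^2) - 1} \right\rceil .
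\]
\end{theorem}
\begin{proof}
We have \(S = \bU \oplus [-2(n-1)]\), and \(T\) is unimodular.
Hence \(H = \{\pm \id\} \times \{\pm 1\}\), and this group has \(\lceil \varphi(t)/2 \rceil\) orbits on the isotropic elements of order \(t\).
For each \(x\), the groups \(H_x\) and \(\widehat\OO(W)\) generate the central subgroup \(\{\pm\id\} \times \{\pm 1\}\) of \(G(D_x)\).
The number of double cosets is therefore the order of \(\OO(D_x)/\{\pm\id\}\), which is given by Lemma~\ref{lem:cyclic}.
\end{proof}

\begin{remark} \label{rem:sharp}
If \(n - 1\) is prime, then \(N(Y^{[n]}) = 1\).
Thus infinitely many N\'eron--Severi lattices of rank \(3\) give a single orbit, and Corollary~\ref{cor:finite} does not extend to this rank.
\end{remark}

\subsection{Generalized Kummer varieties of products}

We write \(K_n(A)\) for the generalized Kummer variety of dimension \(2n\) of an abelian surface \(A\).

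\begin{theorem} \label{thm:Kummer}
Let \(A\) be the product of two non-isogenous elliptic curves, and let \(n \geq 2\). Then
\[
    N(K_n(A)) = \sum_{t^2 \mid n+1} \left\lceil \frac{\varphi(t)}{2} \right\rceil 2^{\omega((n+1)/t^2)} .
\]
\end{theorem}
\begin{proof}
Here \(S = \bU \oplus [-2(n+1)]\) and \(T = \bU^2\).
The characteristic polynomial of a Hodge isometry of \(T\) is a power of a cyclotomic polynomial, of degree \(4\), so its determinant is \(1\).
Hence \(H = \{(\id,1),(-\id,-1)\}\).
There are again \(\lceil \varphi(t)/2 \rceil\) orbits of isotropic elements of order \(t\).
This time the image of \(H_x\) is contained in \(\widehat\OO(W)\), so each orbit contributes \(|G(D_x)|/2 = |{\OO(D_x)}|\).
\end{proof}

For \(n = 2\) the formula gives \(2\), as one expects from the two projections of \(A\).

\begin{remark}
Since \(S\) is an orthogonal summand of \(\Lambda\), the index \(t\) equals the divisibility of \(e\) in \(\Lambda\).
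By Wieneck's theorem~\cite{Wieneck}, the summand indexed by \(t\) counts the fibrations whose fibers have polarization type \((1,\ldots,1,t,(n+1)/t)\).
In particular, all polarization types allowed by that theorem occur on birational models of the single variety \(K_n(A)\).
\end{remark}

\subsection{Generalized Kummer varieties of squares}

Let \(h(-4m)\) denote the class number of discriminant \(-4m\).

\begin{theorem} \label{thm:square}
Let \(A\) be the square of an elliptic curve without complex multiplication.
Suppose that \(m = n+1 \geq 5\) is squarefree and congruent to \(1\) or \(2\) modulo \(4\), and let \(k\) be the number of its odd prime divisors. Then
\[
    N(K_n(A)) = \frac{h(-4m) + 2^{k}}{2}.
\]
\end{theorem}
\begin{proof}
We have \(S = \bU \oplus [-2] \oplus [-2m]\) and \(T = \bU \oplus [2]\), and \(T\) is glued to the summand \([-2]\).
The Hodge isometries of \(T\) are \(\pm\id\), with determinant \(\pm 1\), so \(H = \{\pm\id\} \times \{\pm 1\}\).

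An isotropic element of \(D\) has order at most \(2\), since the square of its order divides \(4m\).
The three elements of order \(2\) have squares \(-1/2\), \(-m/2\) and \(-(m+1)/2\), so \(I = \{0\}\).
Each primary part of \(D\) has exactly two isometries, hence \(|{\OO(D)}| = 2^{k+1}\).
By Theorem~\ref{thm:main}, \(N(K_n(A))\) is the sum over \(W \in \cW_0\) of the index of the image of \(\OO(W)\) in \(\OO(D)\).

The genus \(\cW_0\) corresponds to the principal genus of binary quadratic forms of discriminant \(-4m\), which contains \(h(-4m)/2^k\) proper classes.
The proper isometries of \(W\) are \(\pm\id\), and \(-\id\) acts nontrivially on \(D\).
An improper isometry is the reflection in a primitive vector \(v\), and it acts trivially on \(D\) if and only if \(v^2 = -2\).
This happens only for \(W = [-2] \oplus [-2m]\), which contributes \(2^k\).
Any other lattice with an improper isometry gives one proper class and contributes \(2^{k-1}\).
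Each remaining lattice gives two proper classes and contributes \(2^k\).
The total is \(2^{k-1} \cdot h(-4m)/2^k + 2^{k-1}\).
\end{proof}

\subsection{Large Picard number}

We conclude with three manifolds whose transcendental lattice is \(\bU^2\).

\begin{theorem}
Let \(Y\) be a K3 surface with N\'eron--Severi lattice \(\bU \oplus \bE_8^2\), and let \(Z\) be a projective manifold of type \(\mathrm{OG10}\) with transcendental lattice \(\bU^2\). Then
\[
    N(Y^{[2]}) = 4, \qquad N(Y^{[3]}) = 9, \qquad N(Z) = 6.
\]
\end{theorem}
\begin{proof}
The N\'eron--Severi lattices are the sums of \(\bU \oplus \bE_8^2\) with \([-2]\), \([-4]\) and \(\bA_2\), respectively.
In each case \(I = \{0\}\) and \(H = G(D)\), so the number of orbits is \(|\cW_0|\).
The first two genera contain \(4\) and \(9\) classes by Scattone's computations in degrees \(2\) and \(4\) \cite[\S6]{Scattone}.
The third is the genus of frames of the singular K3 surface of discriminant \(3\), which contains \(6\) classes~\cite{Nishiyama}.
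\end{proof}

\end{document}
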